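\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Z}{\mathcal{Z}}

\begin{document}

\title{The Ramsey exponent of a forbidden link}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fox and He proved that the link hypergraph $L_G$ of a fixed non-bipartite graph $G$ satisfies $r(L_G,K_n^{(3)})=n^{\Theta(n)}$, and asked how the exponent depends on $G$. We show that $r(L_G,K_n^{(3)})=n^{\Theta((\chi_c(G)-2)n)}$ with absolute implied constants, where $\chi_c$ is the circular chromatic number. When $G$ is a triangle, we prove that the Ramsey number lies between $n^{(1/6-o(1))n}$ and $n^{0.881n}$.
\end{abstract}

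\section{Introduction}

For $k$-uniform hypergraphs (or $k$-graphs) $H_1$ and $H_2$, the Ramsey number $r(H_1,H_2)$ is the least $N$ such that every $N$-vertex $k$-graph contains $H_1$ or has $H_2$ in its complement. In the off-diagonal problem, $H_1$ is fixed and $H_2$ is a growing clique. For graphs it is now known that $r(K_s,K_n)=n^{s-1+o(1)}$, so the greedy argument gives the right exponent; see \cite{Br} and the account in \cite{MP}.

Much less is known for $3$-graphs. The first interesting case is $K_4^-$, the $3$-graph with four vertices and three edges. Erd\H{o}s and Hajnal \cite{EH} showed in 1972 that $r(K_4^-,K_n^{(3)})$ lies between $2^{\Omega(n)}$ and $n^{O(n)}$, and Fox and He \cite{FH} proved that it is $n^{\Theta(n)}$. Shorter proofs of the lower bound were given by Conlon, Fox, Gunby, He, Mubayi, Suk and Verstra\"ete \cite{CFG} and by Mulrenin and Pohoata \cite{MP}. These papers do not optimize the constant; the proof in \cite{MP} gives $n^{(1/2016-o(1))n}$. The best upper bound we know of is $n^{(1+o(1))n}$, which comes from the greedy argument in \cite[Section 5]{FH}. We improve both bounds, and in particular show that the greedy exponent is not the true one.

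\begin{thm}\label{thm:triangle}
With $\gamma=1/(1+e^{-2})<0.881$, we have
\[
n^{(1/6-o(1))n}\le r(K_4^-,K_n^{(3)})\le n^{(\gamma+o(1))n}.
\]
\end{thm}

The \emph{link hypergraph} $L_G$ of a graph $G$ is obtained by adding one new vertex to every edge of $G$, so that $K_4^-=L_{K_3}$. Conlon, Fox and Sudakov \cite{CFS} showed that $r(L_G,K_n^{(3)})$ is polynomial for bipartite $G$. For a fixed graph $G$ with $t$ vertices whose shortest odd cycle has length $g$, Fox and He \cite{FH} proved that
\[
n^{\Omega(n/g)}\le r(L_G,K_n^{(3)})\le n^{O(tn)}.
\]
They asked for the true dependence on $G$, and left open whether the constant in the exponent tends to zero for long odd cycles.

We determine this dependence up to an absolute constant factor. The \emph{circular chromatic number} $\chi_c(G)$ is the least circumference of a circle on which $V(G)$ can be placed with adjacent vertices at distance at least $1$. Write $G\to A$ if there is a homomorphism from $G$ to $A$. We need only two standard facts \cite{Zh}: $\lceil\chi_c(G)\rceil=\chi(G)$, and $\chi_c(G)\le 2+1/\ell$ if and only if $G\to C_{2\ell+1}$.

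\begin{thm}\label{thm:main}
Let $G$ be a non-bipartite graph and $x=\chi_c(G)-2$. For all $n$ sufficiently large in terms of $G$,
\[
n^{xn/150}\le r(L_G,K_n^{(3)})\le n^{13xn}.
\]
\end{thm}

Thus the minimum independence number of an $L_G$-free $3$-graph on $N$ vertices has order $\log N/(x\log\log N)$. For the cycle $C_{2\ell+1}$ we have $x=1/\ell$, so the constant in the exponent does tend to zero. Theorem~\ref{thm:main} is a consequence of three more explicit bounds, in each of which $G$ is fixed.

\begin{thm}\label{thm:lower}
If $\chi(G)\ge4$, then $r(L_G,K_n^{(3)})\ge n^{((\chi(G)-3)/24-o(1))n}$. If $k\ge1$ and $G\not\to C_{2k+1}$, then $r(L_G,K_n^{(3)})\ge n^{(1/(72k)-o(1))n}$.
\end{thm}

\begin{thm}\label{thm:chromatic}
If $\chi(G)\ge3$, then $r(L_G,K_n^{(3)})\le n^{(\chi(G)-2+o(1))n}$.
\end{thm}

\begin{thm}\label{thm:cycle}
If $q\ge1$ and $G\to C_{10q+5}$, then $r(L_G,K_n^{(3)})\le n^{(1/q+o(1))n}$.
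\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\chi=\chi(G)\ge4$, then $\chi-3<x\le\chi-2$, so $(\chi-3)/24\ge x/48$ and $\chi-2\le2x$. Apply Theorems~\ref{thm:lower} and~\ref{thm:chromatic}.

If $\chi=3$, let $\ell$ be largest with $G\to C_{2\ell+1}$, so $1/(\ell+1)<x\le1/\ell$. Theorem~\ref{thm:lower} with $k=\ell+1$ gives the constant $1/(72k)\ge x/144$. For $\ell\le6$, Theorem~\ref{thm:chromatic} gives the constant $1\le7x$. For $\ell\ge7$, Theorem~\ref{thm:cycle} with $q=\lfloor(\ell-2)/5\rfloor$ gives $1/q\le12x$.
\end{proof}

\noindent{\bf Organization.} Section~\ref{sec:lower} contains all the lower bounds. Theorems~\ref{thm:chromatic} and~\ref{thm:cycle} are proved in Sections~\ref{sec:chromatic} and~\ref{sec:cycle}, and the upper bound in Theorem~\ref{thm:triangle} in Section~\ref{sec:triangle}. Section~\ref{sec:closing} discusses what remains open.

Throughout, $n$ is large, logarithms are natural, and $H$ denotes entropy. The link of $v$ in a $3$-graph $\Gamma$ is the graph $\Gamma_v$ of pairs forming an edge with $v$. We write $N_v(y)$ for the neighborhood of $y$ in $\Gamma_v$, and $d_v(y,U)=|N_v(y)\cap U|/|U|$. A \emph{candidate} for an independent set $I$ is a vertex $z\notin I$ such that $I\cup\{z\}$ is independent. If $S$ is a set of candidates and $y\in S$, then to \emph{add $y$ to $I$} means also to delete $y$ and $\bigcup_{v\in I}N_v(y)$ from $S$. What remains of $S$ is a set of candidates for $I\cup\{y\}$.

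\section{The Lower Bounds}\label{sec:lower}

We use the construction of Fox and He \cite{FH}. Given a graph $A$, color each ordered pair $(x,y)$ of distinct elements of $[N]$ with a random vertex $\phi(x,y)$ of $A$. Declare $xyz$ an edge if
\[
\phi(x,y)\sim\phi(x,z),\qquad\phi(y,x)\sim\phi(y,z),\qquad\phi(z,x)\sim\phi(z,y).
\]
Every link maps homomorphically to $A$, so this $3$-graph is $L_G$-free when $G\not\to A$. Our contribution is a sharper analysis. Below we identify $A$ with its adjacency matrix and write $J$ for the all-ones matrix.

\begin{prop}\label{prop:spectral}
Suppose $A$ has $m\le n^{O(1)}$ vertices, $G\not\to A$, and $\|A-pJ\|\le\lambda pm$, where $p^3\ge(\log n)^6/n$. Then $r(L_G,K_n^{(3)})\ge\lambda^{-n/2}n^{-o(n)}$.
\end{prop}

Put $\Lambda=\log(1/\lambda)-2\log\log n$. We may assume $\Lambda>0$. The diagonal of $A-pJ$ shows $\lambda\ge1/m$, so $\Lambda=O(\log n)$. The \emph{deficit} of a distribution $\nu$ on $V(A)^2$ is $2\log m-H(\nu)$.

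\begin{lem}\label{lem:count}
Let $(a_i,b_i)$, $i=1,2,3$, be independent random elements of $V(A)^2$, any two of whose deficits sum to at most $2\Lambda$. Then $b_1\sim a_2$, $b_2\sim a_3$ and $b_3\sim a_1$ with probability $\Omega(p^3/\log^3n)$.
\end{lem}

\begin{proof}
If $\nu$ has deficit $D$ and $c$ is sampled from $\nu$, then $\log(m^2\nu(c))$ has mean $D$, and its negative part has mean at most $1$. By Markov's inequality it is at most $D+2$ with probability at least $1/(D+2)=\Omega(1/\log n)$. Condition each of the three pairs on this event, and view the resulting distributions as matrices $P_1,P_2,P_3$. The entries of $P_i$ are at most $K_i/m^2$, where $K_i=(D_i+2)e^{D_i+2}\ge1$, and $\lambda^2K_iK_j=o(1)$ for $i\ne j$.

Write $A=pm(uu^T+E)$, where $u$ is the constant unit vector and $\|E\|\le\lambda$. The matrices $Q_i=mP_i$ satisfy $u^TQ_iu=1$ and have Frobenius norm at most $\sqrt{K_i}$. The conditional probability of the three adjacencies is
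\[
\operatorname{tr}(P_1AP_2AP_3A)=p^3\operatorname{tr}\prod_{i=1}^3Q_i(uu^T+E).
\]
Expand the product. The term without $E$ equals $1$. A term with one $E$ is at most $\lambda\sqrt{K_iK_j}$ in absolute value for some $i\ne j$, and a term with $h\ge2$ copies of $E$ is at most $\lambda^h\sqrt{K_1K_2K_3}$. All seven of these are $o(1)$.
\end{proof}

\begin{lem}\label{lem:turan}
Let $w\ge0$ be a symmetric function on $X^2$. Suppose that for all but a $\delta$-fraction of triples $(x,y,z)\in X^3$, some two of $w(x,y),w(y,z),w(x,z)$ sum to more than $2$. Then $\E w\ge1-2\sqrt\delta$.
\end{lem}

\begin{proof}
For $0<s<1$, let $F$ and $F'$ be the indicators of $w<1-s$ and $w>1+s$, with row averages $d$ and $d'$. For a non-exceptional triple, $F(x,z)=F(z,y)=1$ implies $F'(x,y)=1$. Hence $\E_zF(x,z)d(z)\le d(x)d'(x)+\delta(x)$, where $\E_x\delta(x)\le\delta$. Divide by $d(x)+\kappa$, with $\kappa>0$, and average over $x$ to get
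\[
\E F'\ge\E\Big[F(x,z)\frac{d(z)+\kappa}{d(x)+\kappa}\Big]-\kappa-\frac\delta\kappa\ge\E F-\kappa-\frac\delta\kappa.
\]
The last step uses symmetry and $y+1/y\ge2$. Optimize $\kappa$, and note that $w-1\ge\int_0^1(F'-F)\,ds$.
\end{proof}

The next proof makes three pair colors nearly independent by revealing a few others. This is the correlation rounding idea of \cite{Mo,RT}.

\begin{proof}[Proof of Proposition~\ref{prop:spectral}]
Let $\phi$ be uniform in the family $\mathcal F$ of colorings of $[n]$ that create no edge. Put $c_{xy}=(\phi(x,y),\phi(y,x))$, and let $\phi_U$ be the restriction of $\phi$ to pairs meeting $U$. Let $h_i$ be the average of $H(c_{xy}\mid\phi_U)$ over $i$-sets $U$ and distinct $x,y\notin U$.

Since $\phi_{U\cup\{z\}}$ determines $\phi_U$, $c_{yz}$ and $c_{zx}$, the average of the mutual information $I(c_{xy};c_{yz},c_{zx}\mid\phi_U)$ is at most $h_i-h_{i+1}$. By symmetry the same bound holds for $I(c_{yz};c_{zx}\mid\phi_U)$. As $0\le h_i\le2\log m$, there is a set $U$ with $|U|\le n/\log n$ for which the sum of these two quantities has average $O(\log^2n/n)$ over distinct $x,y,z\notin U$.

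Given $\phi_U$, this sum is the relative entropy of the law of $(c_{xy},c_{yz},c_{zx})$ from the product of its marginals. The joint law never makes $xyz$ an edge, so the relative entropy is at least the probability that the product law does. Let $D_{xy}$ be the deficit of $c_{xy}$ given the value of $\phi_U$. By Lemma~\ref{lem:count}, the expected fraction of triples in which any two deficits sum to at most $2\Lambda$ is $O(\log^5n/(np^3))=o(1)$.

Apply Lemma~\ref{lem:turan} with $w=D/\Lambda$, setting $w=0$ on the diagonal. The deficits have expected average at least $(1-o(1))\Lambda$. By subadditivity of entropy,
\[
\log|\mathcal F|\le n(n-1)\log m-(1-o(1))\Lambda n^2/2.
\]
So each $n$-subset of $[N]$ is independent with probability at most $\lambda^{n^2/2}n^{o(n^2)}$, and a union bound finishes the proof.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:triangle}]
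For every large $k$ not divisible by $3$, Alon \cite{Al} constructed a triangle-free regular graph on $m=2^{3k}$ vertices with degree $\Theta(m^{2/3})$ and all nontrivial eigenvalues $O(m^{1/3})$ in absolute value. Choose $m=\Theta(n/\log^7n)$. Proposition~\ref{prop:spectral} applies with $\lambda=n^{-1/3+o(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix $\beta>1$, let $p=m^{-1/\beta}$, and choose $m$ with $p^3=\Theta(\log^7n/n)$. With high probability the adjacency matrix of $G(2m,p)$ is within $O(\sqrt{pm})$ of $pJ$ in operator norm \cite{Vu}, and induced subgraphs inherit this bound. In expectation there are $O(1)$ subgraphs $F$ with $v(F)\le v(G)$ and $e(F)\ge\beta v(F)$, and $o(m)$ cycles of length less than $\beta/(\beta-1)$. Deleting vertices, we obtain an $m$-vertex graph $A$ with no such subgraphs or cycles and with $\lambda=O(p^{(\beta-1)/2})$. If $G\not\to A$, then Proposition~\ref{prop:spectral} gives the constant $(\beta-1)/12$.

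For $\chi(G)\ge4$, take $\beta=(\chi(G)-1)/2$. Every homomorphic image of $G$ has a subgraph of minimum degree at least $\chi(G)-1$, so $G\not\to A$.

For $G\not\to C_{2k+1}$, take $\beta=1+1/(6k)$. We use a standard reduction, as in \cite{GGH}. In a homomorphic image of $G$, let $F$ be a minimal subgraph with $F\not\to C_{2k+1}$. It is connected and has minimum degree at least $2$. If it is a cycle, its length is less than $2k+1$. Otherwise it is a subdivision of a multigraph with $v'$ vertices and $e'\ge3v'/2$ edges. Any two vertices of $C_{2k+1}$, equal or not, are joined by a walk of length $2k$. By minimality, each edge is therefore subdivided into fewer than $2k$ edges. Hence $e(F)-v(F)=e'-v'\ge e'/3\ge v(F)/(6k)$. In both cases $F\not\subseteq A$, so $G\not\to A$.
\end{proof}

\section{Proof of Theorem~\ref{thm:chromatic}}\label{sec:chromatic}

This section and the next use a weighted form of the box theorem of Erd\H{o}s \cite{Er}.

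\begin{lem}\label{lem:box}
Let $\nu_1,\dots,\nu_k$ be probability measures on finite sets, and let $\mathcal E$ be a set of $k$-tuples of product measure at least $\sigma$. If $\nu_i(x_i)<\sigma^{t^k}/(kt^2)$ for all $x\in\mathcal E$ and all $i$, then $\mathcal E$ contains a product of $k$ sets of size $t$.
\end{lem}

\begin{proof}
Sample $t$ points independently from each $\nu_i$. By $k$ applications of Jensen's inequality, their product lies in $\mathcal E$ with probability at least $\sigma^{t^k}$. The probability that this happens with a repeated point in some coordinate is smaller than $\sigma^{t^k}$.
\end{proof}

Let $s=\chi(G)$, $t=v(G)$ and $0<\eps<1$. Suppose $\Gamma$ is $L_G$-free, has $N=\lceil n^{(s-2+\eps)n}\rceil$ vertices, and has no independent $n$-set. We run a random version of the greedy algorithm of \cite{CFS,FH}. It builds a clique in the link of each chosen vertex. We then show that the randomness allows one of these cliques to be blown up.

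\subsection{The random process}
Put $M=\lceil\log n\rceil$, and start with $I=\emptyset$ and $S=V(\Gamma)$. At step $a$, choose $y_a\in S$ uniformly. While $|S|\ge n^{\eps n/2}$, perform the first of the following that applies.
\begin{enumerate}
\item[(A)] If $\sum_{v\in I}d_v(y_a,S)\le1/2$, add $y_a$ to $I$. It starts a new \emph{chain}.
\item[(B)] If $d_v(y_a,S)\ge1/(4M)$ for some $v\in I$, replace $S$ by $S\cap N_v(y_a)$.
\item[(C)] Otherwise at least $M$ vertices $v\in I$ have $d_v(y_a,S)\ge1/(4n)$. Fix $M$ of them as \emph{options}, and choose one option $v$ uniformly. Replace $S$ by $S\cap N_v(y_a)$, and append $y_a$ to the chain of $v$.
\end{enumerate}
The vertices $y_a$ used with a given $v$ in (B) and (C) form a clique in $\Gamma_v$, so there are fewer than $t$ of them. Hence this phase ends within $tn$ steps, with $n^{\eps n/3}\le|S|<n^{\eps n/2}$. Steps (A) and (B) shrink $S$ by a total factor $n^{o(n)}$, so there are at least $(s-2+\eps/3)n$ steps of type (C). Thus at least $\eps n/(3t)$ chains have $s-1$ or more appended vertices. From now on we keep $S$ fixed.
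\begin{enumerate}
\item[(D)] If at least $M$ chains have exactly $s-1$ appended vertices, fix $M$ of them as options and append $y_a$ to a uniformly chosen option. Otherwise do nothing.
\end{enumerate}
Stop after $m=(t+1)n$ steps in total. At least $\eps n/(4t)$ chains now have $s$ or more appended vertices. In each chain, the appended vertices form a clique in the link of the first vertex.

\subsection{Most chains are nearly independent}
Label the chains by $[n]$ in order of creation, unused labels giving empty chains. Let $J_a$ be the label of the chain that receives $y_a$, or $0$ if there is none. The \emph{record} $\R$ lists the type of each step, the labels of its options, and $J_a$. It takes $N^{o(n)}$ values. Let $\R_a$ be the record through step $a$, with $J_a$ omitted. Given $\R_a$, the label $J_a$ is independent of $y_1,\dots,y_a$.

Write $Y_j$ for chain $j$. For $B\subseteq[n]$, let $Y_B=(Y_j)_{j\in B}$, and let $Y_B^{<a}$ be the part of $Y_B$ present before step $a$. Define
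\[
f_a(B,r)=H(y_a\mid Y_B^{<a},\ \R_a=r)
\]
if $r$ indicates that $J_a\ne0$, and $f_a(B,r)=0$ otherwise. Let $h(\theta)=\sum_a\E f_a(B,\R_a)$, where $B$ contains each label with probability $\theta$, independently of everything else. The function $h$ is nonincreasing, with values in $[0,m\log N]$.

Fix a constant $\kappa>0$, sufficiently small in terms of $\eps$ and $G$. One of the first $\lceil1/\kappa\rceil$ terms $\theta$ of the sequence $\kappa,\kappa^2,\kappa^4,\dots$ satisfies
\begin{equation}\label{eq:stable}
h(\theta^2)-h(\theta)\le\kappa m\log N.
\end{equation}
Let $B'$ be an independent random set of labels of density $\theta^2$, and put $\Z=(\R,B',Y_{B'})$. For each value $z$ of $\Z$, define the total correlation of chain $j$ by
\[
T_j(z)=\sum_{a:J_a=j}H(y_a\mid\Z=z)-H(Y_j\mid\Z=z).
\]

\begin{lem}\label{lem:chains}
We have $\sum_j\E T_j(\Z)\le3\kappa m\log N$.
\end{lem}

\begin{proof}
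For fixed $B$, the chain rule and the conditional independence of $J_a$ give
\[
H(Y_B,\R)\ge\sum_a\E\big[\Pr[J_a\in B\mid\R_a]\,f_a(B,\R_a)\big].
\]
Average over $B$ of density $\theta$. At a step of type (A), $f_a$ does not depend on whether the new label lies in $B$, so we may replace the probability by $\theta$. At a step with options, the probability is the fraction of options lying in $B$. Its mean absolute deviation from $\theta$ is at most $M^{-1/2}$. Since $H(\R)=o(n\log N)$, we get
\[
\E_BH(Y_B\mid\R)\ge\theta h(\theta)-o(n\log N).
\]
Conditioning also on $(B',Y_{B'})$ lowers the left side by at most $\theta^2m\log N$. By subadditivity,
\[
\theta\sum_jH(Y_j\mid\Z)\ge\E_BH(Y_B\mid\Z)\ge\theta h(\theta)-\theta^2m\log N-o(n\log N).
\]
On the other hand, $\Z$ determines $\R_a$, $B'$ and $Y_{B'}^{<a}$. Hence the expectation over $z$ of $\sum_{a:J_a\ne0}H(y_a\mid\Z=z)$ is at most $h(\theta^2)$. Combine these bounds with \eqref{eq:stable} and $\theta\le\kappa$.
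\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chromatic}]
Let $L_a(z)$ be the set of $y$ with $\Pr[y_a=y\mid\Z=z]>n^{-\eps n/6}$, so $|L_a(z)|\le n^{\eps n/6}$. Call step $a$ \emph{predictable} if $y_a\in L_a(\Z)$. Each $y_a$ is uniform in a set of size at least $n^{\eps n/3}$, given the past. So for fixed $z$ and $D\subseteq[m]$, the probability that $y_a\in L_a(z)$ for all $a\in D$ is at most $n^{-\eps n|D|/6}$. With high probability $|B'|\le\kappa n$, and $\Z$ has at most $N^{\kappa m+o(n)}$ values with this property. As $N\le n^{sn}$, a union bound over $z$ and $D$ shows that with high probability at most $7s\kappa m/\eps$ steps are predictable.

Given $\Z$, let $\xi_j$ be the logarithm of the ratio between the conditional probability of $Y_j$ and the product of the conditional probabilities of its entries. Its mean is $T_j(\Z)$, and its negative part has mean at most $1$. By Lemma~\ref{lem:chains} and Markov's inequality, in expectation at most $4\sqrt\kappa\,m$ chains have $\xi_j>\sqrt\kappa\log N$.

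Call chain $j$ \emph{good} if it has at least $s$ appended vertices, has no predictable step, and satisfies $\xi_j\le\sqrt\kappa\log N$. For small $\kappa$, the expected number of good chains is at least $\eps n/(8t)$. So for some $j$ and $z$, chain $j$ is good with probability at least $\eps/(8t)$ given $\Z=z$. Under the product of the conditional marginals, its good values have measure at least $N^{-2\sqrt\kappa}$.

By averaging, fix the first vertex $v$ and all but $s$ of the appended vertices while keeping this bound. We obtain a family of $s$-cliques of $\Gamma_v$ with product measure at least $N^{-2\sqrt\kappa}$, all of whose entries have mass at most $n^{-\eps n/6}$. For small $\kappa$, Lemma~\ref{lem:box} gives a complete $s$-partite subgraph of $\Gamma_v$ with parts of size $t$. It contains $G$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:cycle}}\label{sec:cycle}

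Fix $G$ with $G\to C_{10q+5}$, and call an odd cycle \emph{short} if its length is at most $2q+1$. A $G$-free graph can have short odd cycles. The next lemma removes them, at the cost of edges that are sparse in every large subset. Its proof uses dependent random choice as in Gowers's proof of the Balog--Szemer\'edi theorem \cite{Go}. See \cite{GHW} for related results on approximate homomorphisms.

\begin{lem}\label{lem:tame}
There is $C=C(G,q)$ such that the following holds for $0<\eta\le1/10$. Every $G$-free graph $F$ on a vertex set $S$ has a partition $S=S_0\cup S_1$ and a subgraph $F'\subseteq F[S_1]$ without short odd cycles, such that $S_0$ spans at most $2\eta|S|^2$ edges, and every $X\subseteq S_1$ spans at most $2\eta|X|^2+\eta^{-C}$ edges of $F\setminus F'$.
\end{lem}

\begin{proof}
Let $s=|S|$. Call an ordered pair \emph{poor} if it has fewer than $\eta^6s$ common neighbors. Call a vertex $u$ \emph{good} if its neighborhood contains at most $\eta^5s^2$ poor pairs. By double counting, all but at most $\eta s$ vertices are good. Let $B(u)$ be the set of vertices having at least $\eta^2s$ common neighbors with $u$. If $u$ is good, then any $y,y'\in B(u)$ are joined by at least $(\eta^4-\eta^5)s^2\cdot\eta^6s\ge\eta^{11}s^3$ walks of length four.

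Start with $S_0=S$. While $S_0$ spans more than $2\eta s^2$ edges, its good vertices span at least $\eta s^2$ edges, and hence at least $4\eta^2s^3$ walks of length two. Some good $u$ starts $4\eta^2s^2$ of these walks, so $|B(u)\cap S_0|\ge3\eta^2s$. Remove $B(u)\cap S_0$ from $S_0$ and call it a \emph{class}. The process ends with at most $\eta^{-2}$ classes. Let $S_1$ be their union.

Put $L=\eta^{3-C/2}$. Call two classes, possibly equal, \emph{joined} if they have respective subsets $X,X'$ of size at least $L$ with at least $\eta|X||X'|$ adjacent pairs in $X\times X'$. Let $F'$ consist of the edges between joined classes. If $X\subseteq S_1$ and $|X|\ge\eta^{-C/2}$, then at most $\eta|X|$ vertices of $X$ lie in classes that meet $X$ in fewer than $L$ vertices. Thus $X$ spans at most $2\eta|X|^2$ edges of $F\setminus F'$. Smaller sets span at most $\eta^{-C}$ edges.

Suppose $F'$ has an odd cycle of length $j\le2q+1$. We obtain witnessing pairs $(X_i,X_i')$, indexed modulo $j$, with $X_i'$ and $X_{i+1}$ in the same class. At least an $\eta^{12j}$-fraction of the tuples in $\prod_i(X_i\times X_i'\times S^3)$ are closed walks of length $5j$. For large $C$, Lemma~\ref{lem:box} gives $5j$ sets of size $v(G)$, each completely joined to the next in cyclic order. Since $G\to C_{10q+5}\to C_{5j}$, we can greedily embed $G$ in these sets, a contradiction.
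\end{proof}

We combine this lemma with the weighted ball-growing argument that Axenovich, Cames van Batenburg, Janzer, Michel and Rundstr\"om \cite{ACJMR} introduced for multicolor Ramsey numbers of odd cycles. Step (2) below is their idea.

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
Suppose $\Gamma$ is $L_G$-free, has at least $n^{(1/q+\eps)n}$ vertices, and has no independent $n$-set. Put
\[
\eta=\exp(-n\sqrt{\log n}),\qquad\beta=n/(\log n)^{3/4},\qquad\Lambda=(8n)^{1/q}+2.
\]
We proceed in rounds, starting from $I=\emptyset$ and $S=V(\Gamma)$. Each round begins with an independent set $I$ and a set $S$ of at least $n^{\eps n/2}$ candidates. During the round we keep a set $X\subseteq S$ of candidates, initially $S$. Each $z\in X$ has a set $J(z)\subseteq I$, initially empty, and weight $w(z)=\Lambda^{|J(z)|}$.

Some vertices of $I$ will be declared \emph{settled}. To \emph{prepare} an unsettled $v\in I$, apply Lemma~\ref{lem:tame} to $\Gamma_v[S]$ and replace $X$ by the heavier of $X\cap S_0$ and $X\cap S_1$. In the first case let $F_v$ be empty for this round. In the second case let $F_v=F'$ permanently, and declare $v$ settled. We prepare all unsettled vertices at the start of the round, and each new vertex when it is added. Consequently $X$ spans at most $3\eta|S|^2$ edges of $\Gamma_v\setminus F_v$ for every $v\in I$.

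Preparing a vertex costs a factor of at most $2$ in weight. We will see that adding one costs at most $4$ and that nothing else lowers $w(X)$. Thus $w(X)\ge8^{-n}|S|$. Call $z$ \emph{light} if $|J(z)|<\beta$. Since $8^n\Lambda^\beta\le\eta^{-1/4}$, light vertices satisfy
\begin{equation}\label{eq:light}
w(z)\le\eta^{-1/4}w(X)/|S|.
\end{equation}
Repeat the first applicable step below.

(1) If the light vertices carry less than half the weight, end the round.

(2) Suppose some light $y$ has neighborhood of weight at least $w(X)/(8n)$ in some $F_v[X]$. Let $L_i$ be the set at distance $i$ from $y$ in this graph. Take the least $i\ge1$ with $w(L_{i+1})\le(8n)^{1/q}w(L_i)$. Then $i\le q$, and $w(L_{i-1})\le w(L_i)$ by minimality or by \eqref{eq:light}. As $F_v$ has no short odd cycle, $L_i$ is independent in $F_v$. Delete $L_{i-1}\cup L_{i+1}$ from $X$, and put $v$ into $J(z)$ for each $z\in L_i$. These vertices have just become isolated in $F_v[X]$, so this happens at most once for each $z$ and $v$. By the choice of $\Lambda$, the total weight does not decrease.

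(3) Otherwise, by \eqref{eq:light}, the light pairs lying in some $\Gamma_v\setminus F_v$ have total product weight $o(w(X)^2)$. So some light $y$ has light neighbors of total weight $o(w(X))$ in these graphs. Add $y$ to $I$. The light vertices that remain candidates have weight at least $(1/2-1/8-o(1))w(X)\ge w(X)/4$.

Steps (2) and (3) shrink $X$, so the round ends. By pigeonhole, there is then a set $J\subseteq I$ with $|J|\ge\beta$ for which $S'=\{z\in X:J(z)=J\}$ has size at least $32^{-n}\Lambda^{-|J|}|S|$. Start the next round with $S'$.

Every $v\in J$ is settled and $F_v[S']$ is empty, so the sets $J$ from different rounds are disjoint. There are therefore at most $n/\beta$ rounds, and together they shrink the candidate set by a factor of at most $\Lambda^n32^{n^2/\beta}=n^{(1/q+o(1))n}$. But then at least $n^{\eps n/2}$ candidates always remain, and another round is always possible. This is a contradiction.
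\end{proof}

\section{The upper bound in Theorem~\ref{thm:triangle}}\label{sec:triangle}

Let $c$ be the limit superior of $\log r(K_4^-,K_n^{(3)})/(n\log n)$. We already know that $1/6\le c\le1$. Fix $0<\eps<1/100$ and put $\theta=n^\eps$. Let $\Gamma$ be $K_4^-$-free with no independent $n$-set, so that all its links are triangle-free.

The greedy algorithm empties a link by passing to a single neighborhood, at a cost of about $n$. We only make the link sparse, by favoring candidates with many neighbors in a large \emph{reservoir}. If this is expensive, then the link contains a dense bipartite graph, which yields an independent $n$-set in another way.

\subsection{Dense pairs in a link}
If $Y$ and $Z$ are independent in $\Gamma$ and completely joined in $\Gamma_v$, then $Y\cup Z$ is independent. Indeed, an edge meeting both sets would form a $K_4^-$ with $v$. We exploit this with density boosts in the style of the book algorithm \cite{CGMS,BBC}.

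\begin{lem}\label{lem:book}
Let $1/n\le\rho\le1$, and let $\nu$ be a probability measure on $V(\Gamma)$ with $\max_z\nu(z)\le\rho^{n/2}n^{-(c/2+\eps)n}$. For every $v$, at most $n^{(1/2+\eps)n}$ vertices $y$ satisfy $\nu(N_v(y))\ge\rho$.
\end{lem}

\begin{proof}
Suppose the set $Y$ of such vertices is larger. We maintain an independent set $J$ with candidate set $Y$, and a set $U\subseteq\bigcap_{x\in J}N_v(x)$. Initially $J=\emptyset$ and $U=V(\Gamma)$. Let $\nu'$ be $\nu$ conditioned on $U$, and let $p=\min_{y\in Y}\nu'(N_v(y))$. We will keep $p\ge\rho/2$. Repeat the following until $|J|=\lfloor n/2\rfloor$.

If $d_x(y,Y)\ge1/(8n\log^2n)$ for some $x\in J$ and $y\in Y$, replace $Y$ by $Y\cap N_x(y)$. This empties $\Gamma_x[Y]$, so it happens at most once for each $x$. Otherwise put
\[
K(y,z)=\frac{\nu'(N_v(y)\cap N_v(z))}{\nu'(N_v(y))\,\nu'(N_v(z))}\le2n.
\]
By Cauchy--Schwarz, $K$ has average at least $1$ on $Y^2$. Choose $y$ with $\E_zK(y,z)\ge1$ and replace $U$ by $U\cap N_v(y)$. This multiplies $\nu'(N_v(z))$ by $K(y,z)$.

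If at least an $n^{-3}$-fraction of $z\in Y$ have $K(y,z)\ge1+(\log^2n)/n$, keep only those and call the step a \emph{boost}. If not, the bound on the mean forces at least a $1/(2\log^2n)$-fraction to have $K(y,z)\ge1-1/n$. Keep only those, and add $y$ to $J$. At least a $1/(4\log^2n)$-fraction of $Y$ survives.

Throughout, $p\ge\rho(1-1/n)^{n/2}\ge\rho/2$. As $p\le1$, there are $O(n/\log n)$ boosts. So $Y$ shrinks by a total factor of at most $n^{n/2+o(n)}$ and stays large. At the end $\nu(U)\ge\rho^{n/2}2^{-O(n)}$, whence $|U|\ge n^{(c/2+\eps/2)n}$. By the definition of $c$, the set $U$ contains an independent set of size $\lceil n/2\rceil$. Its union with $J$ is an independent $n$-set, a contradiction.
\end{proof}

\subsection{A criterion for sparseness}
The next lemma concerns a single graph, so we drop the subscript $v$. The first case of its proof is a fingerprint argument in the spirit of Kleitman and Winston \cite{KW}. The second uses the moment method of Kelley and Meka \cite{KM}, in the form developed for graphs by Kelley, Lovett and Meka \cite{KLM}.

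\begin{lem}\label{lem:sparse}
In a triangle-free graph, let $T$ be a vertex set and $\mu$ a probability measure with $d(z,T)\ge1/(16n)$ on its support. For $U\subseteq T$, let $B(U)$ be the set of $z$ in the support with $d(z,U)\notin[\frac12d(z,T),2d(z,T)]$. Suppose that
\begin{enumerate}
\item[(i)] $\mu(B(U))\le\theta^6/n$ whenever $|U|\ge e^{-\theta^4}|T|$;
\item[(ii)] whenever $\mu(Z)\ge e^{-n}$, the vertices $y$ with $\mu(N(y)\cap Z)\ge\theta^{-8}\mu(Z)$ have total measure less than $e^{-n}$.
\end{enumerate}
Then two independent samples from $\mu$ are adjacent with probability less than $1/(4n)$.
\end{lem}

\begin{proof}
Suppose not. Repeatedly deleting vertices of low degree leaves a nonempty subset $X$ of the support with $\mu(N(z)\cap X)\ge1/(8n)$ for all $z\in X$. Call $(U,Z)$ \emph{admissible} if $U\subseteq T$, $|U|\ge e^{-2\theta^3}|T|$, $Z\subseteq X$ and $\mu(Z)\ge e^{-\theta^4}$. For such a pair, let $\nu$ be $\mu$ conditioned on $Z$, and let $X'=X\setminus B(U)$. By (i), and by (ii) applied to $B(U)$ if it has measure at least $e^{-n}$,
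\[
\E_{z\sim\nu}\,\mu(N(z)\cap B(U))\le\theta^{-8}\mu(B(U))+e^{\theta^4-n}=o(1/n).
\]
Therefore
\begin{equation}\label{eq:edges}
\sum_{y\in X'}\mu(y)\nu(N(y))\ge\frac1{10n}.
\end{equation}
Also $d(y,U)\ge1/(32n)$ for all $y\in X'$.

\smallskip
\emph{Case 1: some admissible pair has $d(z,U)\ge\theta/n$ for all $z\in Z$.} For $y\in X'$, let $Z_y=\{z\in Z:y\in B(U\cap N(z))\}$. By (i), $\sum_y\mu(y)\nu(Z_y)\le\theta^6/n$. So \eqref{eq:edges} shows that
\[
Y=\{y\in X':30\,\nu(N(y))\ge1/n+\theta^{-6}\nu(Z_y)\}
\]
has measure at least $1/(30n)$. For $y\in Y$ and $z\in Z\setminus Z_y$,
\[
d(z,U\cap N(y))=d(z,U)\,\frac{d(y,U\cap N(z))}{d(y,U)}\ge\frac\theta{4n}.
\]
Let $m=\lceil n/\sqrt\theta\rceil$. For $\xi\in U^m$, let $Z(\xi)$ be the set of vertices of $Z$ with no neighbor in $\xi$. If $y\in Y$ and $\xi$ is uniform in $(U\cap N(y))^m$, then $N(y)\cap Z\subseteq Z(\xi)$ by triangle-freeness, and
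\[
\E\,\nu(Z(\xi))\le\nu(Z_y)+e^{-\sqrt\theta/4}\le30\,\theta^6\nu(N(y)).
\]
Hence for at least half of these $\xi$,
\[
\mu(N(y)\cap Z(\xi))\ge\theta^{-8}\mu(Z(\xi))\quad\text{and}\quad\mu(Z(\xi))\ge\mu(Z)/(30n)\ge e^{-n}.
\]
By averaging, a single $\xi\in U^m$ has these properties for a set of $y$ of measure at least $\frac12(32n)^{-m}\mu(Y)\ge e^{-n}$. This contradicts (ii).

\smallskip
\emph{Case 2: there is no such pair.} Start with $(U,Z)=(T,X)$, and for the current $U$ write $K(y,z)=d(z,U\cap N(y))/d(z,U)$. While some $y\in Z$ has $K(y,z)\ge1+\theta^{-2}$ on a subset of $Z$ of relative measure at least $e^{-\theta}$, replace $Z$ by that subset and $U$ by $U\cap N(y)$. Each step multiplies $\min_{z\in Z}d(z,U)$ by at least $1+\theta^{-2}$, so there are $O(\theta^2\log n)$ steps. The final pair is admissible, with $|U|\ge e^{-\theta^3}|T|$.

For $y\in X'\cup Z$, define $f_y=1_{N(y)}/d(y,U)-1$ on $U$. In the normalized inner product, $\langle f_y,f_z\rangle=K(y,z)-1\in[-1,32n]$. Fix an even integer $j>2/\eps$. Since
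\[
\E_{z,z'\sim\nu}\langle f_z,f_{z'}\rangle^{j+1}=\|\E_zf_z^{\otimes(j+1)}\|^2\ge0,
\]
the negative values contribute no more to this odd moment than the positive ones. By the stopping rule, the positive values contribute at most $\theta^{-2(j+1)}+e^{-\theta}(32n)^{j+1}$. H\"older's inequality now gives
\[
\|\E_zf_z^{\otimes j}\|^2=\E\langle f_z,f_{z'}\rangle^j=O(\theta^{-2j}).
\]

If $y,y'\in X'$ and $K(y,y')\ge32\theta$, then $d(y',U\cap N(y))\ge\theta/n$. As we are not in Case 1, for each $y$ such $y'$ have measure less than $e^{-\theta^4}$. Thus $\|\sum_{y\in X'}\mu(y)f_y^{\otimes j}\|^2=O(\theta^j)$. By Cauchy--Schwarz,
\[
\sum_{y\in X'}\mu(y)\,\E_{z\sim\nu}\langle f_y,f_z\rangle^j=O(\theta^{-j/2})=o(1/n).
\]
Adjacent vertices have no common neighbor, so $\langle f_y,f_z\rangle=-1$ on edges. As $j$ is even, this contradicts \eqref{eq:edges}.
\end{proof}

\subsection{Reservoirs}
For $0\le j\le n$, define
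\[
x_j=ce^{-2}(1+2/n)^j,\qquad h_j=\frac{1+c-x_j}2+10\eps,\qquad\rho_j=n^{x_j-1-2\eps}.
\]
Then $2\eps\le x_j\le c$, $h_j\ge1/2+10\eps$ and $h_{j+1}=h_j-x_j/n$. Put $k=n/\theta$ and
\[
g(x)=\max(16nx-1,0)^{1+\eps}.
\]
The function $g$ is convex, satisfies $g(x)\ge8nx$ for $x\ge1/(8n)$, and has $1\le g(\rho_j)\le n^{x_j}$. We assume that $\Gamma$ has at least $4^nn^{h_0n}$ vertices and derive a contradiction.

We build an independent set $I$ with candidate set $S$, starting from $\emptyset$ and $V(\Gamma)$. Some vertices of $I$ will be \emph{activated}. A vertex $v$ activated after $i$ others receives the threshold $\rho_v=\rho_i$ and a reservoir $W_v$ of size $\lfloor n^{h_in}\rfloor$. From then on, every $z\in S$ will satisfy $d_v(z,W_v)\ge1/(8n)$. Since $\rho_i^{-n/2}n^{(c/2+\eps)n}=n^{(h_i-8\eps)n}$, Lemma~\ref{lem:book} gives
\begin{equation}\label{eq:saturated}
|\{z:d_v(z,U)\ge\rho_v\}|\le n^{(1/2+\eps)n}\quad\text{if }U\subseteq W_v\text{ and }|U|\ge n^{-\eps n}|W_v|.
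\end{equation}

Let $g_v(x)=g(x)$ for $x\le\rho_v$, and $g_v(x)=0$ otherwise. Given nonempty sets $T_v\subseteq W_v$, assign each $z\in S$ the weight
\[
w(z)=\prod_{v\text{ active}}g_v(d_v(z,T_v))\Big(\frac{|T_v|}{|W_v|}\Big)^{1/k}.
\]
Choose the sets $T_v$ to maximize the total weight $\Phi=\sum_{z\in S}w(z)$, and let $\mu=w/\Phi$. With $j$ active vertices, every weight is at most $\prod_{i<j}g(\rho_i)\le n^{(h_0-h_j)n}$. We will maintain $\Phi\ge n^{h_0n}$, so that
\begin{equation}\label{eq:atoms}
\max_z\mu(z)\le n^{-h_jn}\le n^{-(1/2+10\eps)n}.
\end{equation}

\begin{lem}\label{lem:active}
If $\Phi\ge n^{h_0n}$ and $v$ is active, then two independent samples from $\mu$ are adjacent in $\Gamma_v$ with probability less than $1/(4n)$.
\end{lem}

\begin{proof}
We check the hypotheses of Lemma~\ref{lem:sparse} for $\Gamma_v$ and $T=T_v$. The degree condition holds because $g$ vanishes up to $1/(16n)$. Condition (ii) follows from \eqref{eq:atoms} and Lemma~\ref{lem:book}, applied with $\rho=\theta^{-8}$ to $\mu$ conditioned on $Z$.

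For (i), let $w^*(z)$ be the product of the factors of $w(z)$ belonging to vertices other than $v$. If $U\subseteq W_v$ and $|U|\ge n^{-\eps n}|W_v|$, then
\begin{equation}\label{eq:optimal}
\sum_{z\in S}w^*(z)\,g(d_v(z,U))\Big(\frac{|U|}{|W_v|}\Big)^{1/k}\le(1+n^{-\eps n})\Phi.
\end{equation}
Indeed, the terms with $d_v(z,U)\le\rho_v$ sum to at most $\Phi$ by maximality. By \eqref{eq:saturated}, the others sum to at most $n^{(1/2+\eps)n}g(1)n^{(h_0-h_j)n}\le n^{-\eps n}\Phi$.

Taking $U=W_v$ gives $\sum_zw^*(z)\le2\Phi$. Since $\Phi\le g(1)(|T|/|W_v|)^{1/k}\sum_zw^*(z)$, it follows that $|T|\ge(2g(1))^{-k}|W_v|=n^{-o(n)}|W_v|$.

Now let $U\subseteq T$ have relative size $\lambda\ge e^{-\theta^4}$. If $\lambda>1-n^{-2}$, then $B(U)$ is empty, so assume otherwise. On the support of $\mu$, define
\[
s(z)=\frac{16n\,d_v(z,U)-1}{16n\,d_v(z,T)-1},
\]
and define $s'$ in the same way from $T\setminus U$. Then $\lambda(s-1)+(1-\lambda)(s'-1)=0$. Applying \eqref{eq:optimal} to both sets, with $s_+=\max(s,0)$, we obtain
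\[
\E_\mu s_+^{1+\eps}\le(1+n^{-\eps n})\lambda^{-1/k},\qquad\E_\mu(s'_+)^{1+\eps}\le(1+n^{-\eps n})(1-\lambda)^{-1/k}.
\]
The function $\psi(s)=s_+^{1+\eps}-1-(1+\eps)(s-1)$ is nonnegative. So the second inequality yields
\[
(1+\eps)\E_\mu(1-s)=\frac{1-\lambda}\lambda(1+\eps)\E_\mu(s'-1)\le\frac{(1-\lambda)^{1-1/k}-(1-\lambda)+n^{-\eps n}}\lambda\le\frac2k.
\]
With the first inequality, this gives $\E_\mu\psi(s)=O(\theta^4/k)=O(\theta^5/n)$. On $B(U)$ we have $s\notin[1/2,2]$, where $\psi$ is bounded below by a positive constant depending only on $\eps$. This proves (i).
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:triangle}]
Initially $\Phi=|V(\Gamma)|$. We show that whenever $\Phi\ge n^{h_0n}$, we can add or activate a vertex while losing at most half of $\Phi$.

Suppose first that each link $\Gamma_v$, $v\in I$, has edge probability less than $1/(4n)$ under $\mu$. Then some $y$ in the support has $\mu(\bigcup_{v\in I}N_v(y))\le1/4$. By \eqref{eq:atoms}, adding $y$ to $I$ loses at most half the weight.

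Otherwise some $v\in I$ has edge probability at least $1/(4n)$, and $v$ is inactive by Lemma~\ref{lem:active}. Let $j$ be the number of active vertices. By \eqref{eq:atoms}, $\mu$ is a convex combination of uniform measures on sets of size $\lfloor n^{h_jn}\rfloor$. One such set $W_v$ has $\E_{z\sim\mu}d_v(z,W_v)\ge1/(4n)$. Activate $v$ with this reservoir, and delete from $S$ all $z$ with $d_v(z,W_v)<1/(8n)$. By \eqref{eq:saturated} and \eqref{eq:atoms}, the vertices with $d_v(z,W_v)>\rho_v$ have measure at most $n^{-\eps n}$. So the choice $T_v=W_v$ multiplies the total weight by at least
\[
8n\Big(\frac1{4n}-\frac1{8n}-n^{-\eps n}\Big)\ge\frac12.
\]

We can therefore make $2n$ steps. This is impossible, since fewer than $n$ vertices can be added and each is activated at most once. Hence $c\le h_0=(1+c-ce^{-2})/2+10\eps$. Letting $\eps\to0$ gives $c\le1/(1+e^{-2})$.
\end{proof}

\section{Closing Remarks}\label{sec:closing}

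Fox and He \cite{FH} conjectured that for every non-bipartite $G$ there is a constant $c_G$ with $r(L_G,K_n^{(3)})=n^{(c_G+o(1))n}$. We have not proved that this limit exists. Our results place the corresponding lower and upper limits within an absolute constant factor of $\chi_c(G)-2$, and between $1/6$ and $0.881$ for the triangle. We do not expect the latter upper bound to be sharp, since the argument of Section~\ref{sec:triangle} discards all previously chosen vertices when it uses a dense pair.

Theorem~\ref{thm:main} shows that blowing up $G$ changes the exponent by at most an absolute constant factor. It would be interesting to know whether it changes the exponent at all. A first test is whether the upper bound in Theorem~\ref{thm:triangle} holds for every $3$-chromatic graph.

\begin{thebibliography}{99}
\bibitem{Al} N. Alon, Explicit Ramsey graphs and orthonormal labelings, \emph{Electron. J. Combin.} 1 (1994), R12.
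\bibitem{ACJMR} M. Axenovich, W. Cames van Batenburg, O. Janzer, L. Michel and M. Rundstr\"om, An improved upper bound for the multicolour Ramsey number of odd cycles, arXiv:2510.17981.
\bibitem{BBC} P. Balister, B. Bollob\'as, M. Campos, S. Griffiths, E. Hurley, R. Morris, J. Sahasrabudhe and M. Tiba, Upper bounds for multicolour Ramsey numbers, arXiv:2410.17197.
\bibitem{Br} D. Brada\v{c}, Off-diagonal Ramsey numbers, arXiv:2605.28793.
\bibitem{CGMS} M. Campos, S. Griffiths, R. Morris and J. Sahasrabudhe, An exponential improvement for diagonal Ramsey, arXiv:2303.09521.
\bibitem{CFG} D. Conlon, J. Fox, B. Gunby, X. He, D. Mubayi, A. Suk and J. Verstra\"ete, On off-diagonal hypergraph Ramsey numbers, arXiv:2404.02021.
\bibitem{CFS} D. Conlon, J. Fox and B. Sudakov, Hypergraph Ramsey numbers, \emph{J. Amer. Math. Soc.} 23 (2010), 247--266.
\bibitem{Er} P. Erd\H{o}s, On extremal problems of graphs and generalized graphs, \emph{Israel J. Math.} 2 (1964), 183--190.
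\bibitem{EH} P. Erd\H{o}s and A. Hajnal, On Ramsey like theorems. Problems and results, in \emph{Combinatorics} (Oxford, 1972), 123--140.
\bibitem{FH} J. Fox and X. He, Independent sets in hypergraphs with a forbidden link, \emph{Proc. Lond. Math. Soc.} 123 (2021), 384--409; arXiv:1909.05988.
\bibitem{GGH} A. Galluccio, L. Goddyn and P. Hell, High-girth graphs avoiding a minor are nearly bipartite, \emph{J. Combin. Theory Ser. B} 83 (2001), 1--14.
\bibitem{GHW} L. Gishboliner, E. Hurley and Y. Wigderson, Asymmetric results about graph homomorphisms, arXiv:2502.20278.
\bibitem{Go} W. T. Gowers, A new proof of Szemer\'edi's theorem for arithmetic progressions of length four, \emph{Geom. Funct. Anal.} 8 (1998), 529--551.
\bibitem{KLM} Z. Kelley, S. Lovett and R. Meka, Explicit separations between randomized and deterministic Number-on-Forehead communication, arXiv:2308.12451.
\bibitem{KM} Z. Kelley and R. Meka, Strong bounds for 3-progressions, in \emph{Proc. FOCS} (2023).
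\bibitem{KW} D. Kleitman and K. Winston, On the number of graphs without 4-cycles, \emph{Discrete Math.} 41 (1982), 167--172.
\bibitem{Mo} A. Montanari, Estimating random variables from random sparse observations, \emph{Eur. Trans. Telecommun.} 19 (2008), 385--403.
\bibitem{MP} E. Mulrenin and C. Pohoata, On some off-diagonal hypergraph Ramsey problems, arXiv:2611.32594.
\bibitem{RT} P. Raghavendra and N. Tan, Approximating CSPs with global cardinality constraints using SDP hierarchies, in \emph{Proc. SODA} (2012).
\bibitem{Vu} V. H. Vu, Spectral norm of random matrices, \emph{Combinatorica} 27 (2007), 721--736.
\bibitem{Zh} X. Zhu, Circular chromatic number: a survey, \emph{Discrete Math.} 229 (2001), 371--410.
\end{thebibliography}

\end{document}
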